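\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\fh{\mathfrak{h}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Non-integrability of sigma models with Einstein targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

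\begin{document}
\maketitle

\begin{abstract}
We show that the classical two-dimensional sigma model on a locally irreducible
Einstein manifold has higher symmetries, or a Lax pair of the standard type,
only if the manifold is locally symmetric. This applies to all irreducible
Calabi--Yau, $G_2$ and $\mathrm{Spin}(7)$ metrics and to all Sasaki--Einstein
metrics of non-constant curvature. The proof combines a study of the variational
equations with the classification of holonomy groups.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The two-dimensional sigma model describes maps $\phi$ from the Minkowski plane to
a Riemannian manifold $(M,g)$, called the target. Let $s,t$ be light-cone
coordinates, and put $u=\partial_s\phi$, $v=\partial_t\phi$. The Lagrangian is
$\ip uv$, and the equation of motion is the wave map equation
\begin{equation}
\label{eq:wm}
\nabla_t u=\nabla_s v=0 .
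\end{equation}
For every target the stress tensor gives two integrals, namely
$\partial_t|u|^2=0$ and $\partial_s|v|^2=0$. Reparametrizing $s$ and $t$
separately, one can bring any solution with $u,v\neq0$ to the level
\begin{equation}
\label{eq:level}
|u|=|v|=1 .
\end{equation}
These are the Virasoro constraints for a string moving in $\R\times M$.

The variational equation along a solution of \eqref{eq:wm} is
\begin{equation}
\label{eq:var}
\nabla_t\nabla_s F=R(v,F)u ,
\end{equation}
where $R$ is the curvature tensor. A symmetry of the model is a vector $F$ which
is built from $s$, $t$, $\phi$ and finitely many derivatives of $\phi$, and which
satisfies \eqref{eq:var} along all solutions. There are always the evident
symmetries
\begin{equation}
\label{eq:evident}
F=K(\phi)+f_+(s)\,u+f_-(t)\,v ,
\end{equation}
where $f_\pm$ are arbitrary and $K$ is an infinitesimal homothety of $M$, that
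is, $\mathcal{L}_Kg=cg$ with a constant $c$. The model is regarded as integrable
when it has symmetries of arbitrarily high order, or a Lax pair with a spectral
parameter.

The first integrable targets were found by K.~Pohlmeyer \cite{Poh} and by
V.\,E.~Zakharov and A.\,V.~Mikhailov \cite{ZM}. H.~Eichenherr and M.~Forger
\cite{EF1,EF2} constructed Lax pairs and higher conservation laws for symmetric
spaces, and showed that their dual symmetry singles these out among homogeneous
spaces. Non-symmetric integrable targets exist as well \cite{Che,FOZ}, and the
classification of all of them is an open problem, see \cite{Hoa,Moh}.

Einstein targets are of special interest. Ricci-flat manifolds are string
backgrounds, and a positive Einstein manifold $X_5$ gives the background
$AdS_5\times X_5$. P.~Basu and L.\,A.~Pando Zayas \cite{BP1} found numerically
chaotic strings for $X_5=T^{1,1}$, and suggested that integrability is peculiar
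to $S^5$. In \cite{BP2} they applied differential Galois theory to wrapped strings
in $T^{p,q}$ and $Y^{p,q}$. The spaces $L^{a,b,c}$ were treated in \cite{Rig}.
L.~Wulff \cite{Wul} excluded many warped backgrounds by computing scattering
amplitudes. The reductions used in \cite{BP1,BP2,Rig} need an explicit metric
with Killing fields. They say nothing about a compact irreducible Calabi--Yau
manifold, which has no Killing fields and whose metric is not known in closed
form.

The earlier work closest to our method is that of A.\,G.~Meshkov and
D.\,K.~Demskoi, see \cite{DM}. They showed that a symmetry splits into two chiral
parts, and that a polynomial higher symmetry forces a contraction of $R$ with a
parallel tensor to be a covariant derivative. They solved this condition for
two-dimensional and for reducible three-dimensional targets, and left the general
case open.

We settle the question for Einstein targets of any dimension. Neither
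completeness nor the presence of isometries is assumed. Precise definitions are
given in Section~\ref{sec:notion}.

\begin{theorem}
\label{thm:main}
Let $M$ be a connected, locally irreducible Einstein manifold of dimension
$n\geq2$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $M$ is locally symmetric.
\item[(b)] The sigma model has a Lax pair.
\item[(c)] On the level \eqref{eq:level} it has symmetries of arbitrarily high
order.
\item[(d)] On the level \eqref{eq:level} it has a symmetry which is not locally of
the form \eqref{eq:evident}.
\end{enumerate}
\end{theorem}

That (a) implies the other conditions is classical. The new statement is the
converse. It extends to the unrestricted model and to strings in products.

\begin{corollary}
\label{cor:prod}
Let $M$ be as above and not locally symmetric, and let $M'$ be a
pseudo-Riemannian manifold, possibly a point. Consider the sigma model on
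$M'\times M$, with or without the Virasoro constraints, and let $u,v\neq0$ be the
$M$-components of $\partial_s\phi,\partial_t\phi$. Then the $M$-component of every
symmetry is locally $K+f_+u+f_-v$, where $K$ is an infinitesimal homothety of $M$
and $f_\pm$ are functions of a finite jet with $D_tf_+=D_sf_-=0$.
\end{corollary}

Here $D_s,D_t$ are the total derivatives. The characteristic of a local
conservation law is a symmetry \cite[Ch.~5]{Olv}. Hence, for such $M$, a local
charge can generate only homotheties and reparametrizations. We list three classes
to which the results apply.
\begin{itemize}
\item A Ricci-flat symmetric space is flat. So no irreducible Ricci-flat metric
gives an integrable model. This includes K3 surfaces and all metrics with holonomy
$\mathrm{SU}(r)$, $\mathrm{Sp}(r)$, $G_2$ or $\mathrm{Spin}(7)$.
\item The Reeb field $\chi$ of a Sasaki manifold satisfies
$R(a,\chi)=a\wedge\chi$, so the holonomy is $\mathrm{SO}(n)$. Thus a
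Sasaki--Einstein target is integrable only if it has constant curvature.
\item A locally reducible positive Einstein five-manifold is locally
$S^2\times S^3$. Hence the bosonic string in $AdS_5\times X_5$ can have further
symmetries along $X_5$ only if $X_5$ is locally $S^5$, $S^2\times S^3$ or
$\mathrm{SU}(3)/\mathrm{SO}(3)$.
\end{itemize}

The Einstein condition cannot be dropped, as the examples in \cite{Che,FOZ} show.
It also matters that there is no $B$-field, because the Einstein metric on
$T^{1,1}$ becomes integrable when a suitable one is added \cite{ABL}.

The proof of the implication (d)$\Rightarrow$(a) has three steps.
\begin{enumerate}
\item We show that the Weyl part of the curvature of a non-symmetric Einstein
manifold is not a covariant derivative. As a consequence, the characteristic Lie
algebra of \eqref{eq:wm}, in the sense of \cite{LSS}, is large.
\item We deduce that every symmetry is polynomial in the higher derivatives, and
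that its leading part satisfies an equation which involves the holonomy algebra
but not the metric. The examination of leading coefficients goes back to
\cite{ZS}.
\item We linearize this equation along a particular complex curve, generated by
the coroot of the highest root, and obtain a contradiction. This works for all
holonomy groups at once.
\end{enumerate}

\section{Symmetries and Lax pairs on a level of the stress tensor}
\label{sec:notion}

Our convention is $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$. Einstein means that
$\operatorname{Ric}=\kappa g$ with a constant $\kappa$. Locally irreducible means
that the restricted holonomy group $H$, with Lie algebra $\fh$, acts irreducibly on
$V=\R^n$. Einstein metrics are real analytic \cite{DK}. All our statements are
local, so we replace $M$ by a small ball, which does not change $H$, and we shrink
domains to products of balls when needed.

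Let $P\to M$ be the holonomy bundle and $X_a$, $a\in V$, its standard horizontal
vector fields. Tensors are equivariant functions on $P$, and $\nabla_a$ acts on
them as $X_a$. By analyticity \cite[Ch.~II, \S10]{KN}, the iterated brackets of
the $X_a$ span $TP$ at every point, and the operators $R_p(a,b)$ span $\fh$ when
$p$ runs over any open subset of $P$. In particular, a function annihilated by all
$X_a$ is constant.

Let $\cU$ be the space of formal curves on the unit sphere of $V$,
\[
u(\sigma)=\sum_{k\geq0}u_k\frac{\sigma^k}{k!},\qquad \ip{u(\sigma)}{u(\sigma)}=1 .
\]
A solution on the level \eqref{eq:level} and a frame $p\in P$ at $\phi(s,t)$
determine two such curves, with $u_k=p^{-1}\nabla_s^ku$ and
$v_k=p^{-1}\nabla_t^kv$. They determine all derivatives of $\phi$, and any finite
part of them can be prescribed by solving a Goursat problem. A \emph{local
function} is a smooth function of finitely many coordinates on an open subset of
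$\R^2\times P\times\cU\times\cU$. We transport frames in parallel along $\phi$, so
that $\nabla_s$ and $\nabla_t$ become total derivatives $D_s$ and $D_t$.

\begin{definition}
A \emph{symmetry on the level} \eqref{eq:level} is an $H$-equivariant local
function $F$ with values in $V$ such that
\begin{equation}
\label{eq:sym}
D_tD_sF=R(v_0,F)u_0 .
\end{equation}
Its order is the highest order of a derivative of $\phi$ on which it depends.
\end{definition}

We do not require $F$ to be polynomial, or to be tangent to the level.

\begin{definition}
\label{def:lax}
A \emph{Lax pair} consists of two formal series
\[
L^+=\lambda^{-1}\Theta+L^+_0+\lambda L^+_1+\cdots,\qquad
L^-=L^-_0+\lambda L^-_1+\cdots
\]
of complex matrix-valued one-forms on an open subset of $M$, with the following
properties. The operators $\partial_s+L^+(u)$ and $\partial_t+L^-(v)$ commute on
all solutions of \eqref{eq:wm}, the matrices $\Theta(a)$ are diagonalizable, and
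$\tr\Theta(a)^2$ does not vanish identically.
\end{definition}

This is the form which the pairs of \cite{ZM,EF1} take near a pole. We make no
claim about more degenerate zero-curvature representations.

We now describe the total derivatives. Write $\Pi_ay=y-\ip aya$. The vectors $u_0$
and $\Pi_{u_0}u_k$, $k\geq1$, are free coordinates on $\cU$. We call a function
\emph{polynomial} if it is a polynomial in $u_1,u_2,\dots$ with smooth
coefficients. We give $u_k$ the \emph{weight} $k$, and all other variables the
weight zero. A vector field has weight $-k$ if it lowers weights by $k$. Let $\cA$
be the algebra of polynomial functions of $(s,p,u)$, and let
$\cE=\operatorname{Hom}(V,\fh)$. For $y\in V$ and $\alpha\in\cE$ we define vector
fields on $\cU$ by
\begin{equation}
\label{eq:fields}
\partial u=u'(\sigma),\qquad
\partial_{k,y}u=\frac{\sigma^k}{k!}\,\Pi_{u(\sigma)}y,\qquad
\tau_\alpha u=\alpha\Bigl(\int_0^\sigma u\Bigr)u(\sigma).
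\end{equation}
Their weights are $1$, $-k$ and $-1$, respectively. From \eqref{eq:wm} we get
\[
\nabla_t\nabla_s^ku=\sum_{j<k}\nabla_s^j\bigl(R(v,u)\nabla_s^{k-1-j}u\bigr).
\]
The terms in which $R$ is not differentiated add up to $\tau_\alpha u_k$ with
$\alpha=R(v,\cdot)$, and the other terms have lower weight. Therefore
\begin{equation}
\label{eq:D}
D_s=\partial_s+\partial+X_{u_0}+\widetilde Z_{u_0},\qquad
D_t=\partial_t+\widetilde\partial+X_{v_0}+Z_{v_0}.
\end{equation}
Here a tilde marks a field acting on the second copy of $\cU$. The polynomial field
$Z_a$ depends on $p$, is linear in $a$, and has the form
\begin{equation}
\label{eq:Z}
Z_a=\tau_{R(a,\cdot)}+(\text{terms of weight}\leq-2).
\end{equation}

We shall use three elementary formulae. A tangent vector $\zeta(\sigma)$ to $\cU$
satisfies $\zeta=\Pi_u\zeta$. So every vector field $Z$ on $\cU$ can be written as
\begin{equation}
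\label{eq:expand}
Z=\sum_{k\geq0}\partial_{k,Zu_k}.
\end{equation}
Next, \eqref{eq:fields} and \eqref{eq:D} give
\begin{equation}
\label{eq:shift}
[\partial_{k,y},D_s]=[\partial_{k,y},\partial]=\partial_{k-1,y},\qquad k\geq1 .
\end{equation}
By descending induction on $k$, this shows that $\partial$ is injective on
polynomials of positive weight. Finally, let $Z$ be a polynomial field of weight
$-k\leq-1$. Then $Zu_j=0$ for $j<k$, and $c=Zu_k$ is a vector of weight zero,
orthogonal to $u_0$. We call it the \emph{leading coefficient} of $Z$. At $u_0=e$
the leading coefficient of $[Z,\tau_\alpha]$ is
\begin{equation}
\label{eq:lead}
[Z,\tau_\alpha]u_{k+1}=\alpha(c)e+(k+1)\alpha(e)c-\tau_\alpha(Zu_{k+1}).
\end{equation}
Note that $Zu_{k+1}$ is linear in $u_1$, and that $\tau_\alpha u_1=\alpha(e)e$.

\section{Holonomy and curvature}
\label{sec:hol}

From now until the end of Subsection~\ref{ss:zero} we assume that $M$ is not
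locally symmetric. Then $n\geq4$. By Berger's theorem \cite{Ber}, $\fh$ is one of
the algebras in the first row of the following table, in which $r\geq2$. The second
row specifies a simple ideal $\fh'\subset\fh$.
\[
\begin{array}{c|ccccccc}
\fh&\mathfrak{so}(n)&\mathfrak{u}(r)&\mathfrak{su}(r)&
\mathfrak{sp}(r)\oplus\mathfrak{sp}(1)&\mathfrak{sp}(r)&\mathfrak{g}_2&
\mathfrak{spin}(7)\\ \hline
\fh'&\mathfrak{so}(n)&\mathfrak{su}(r)&\mathfrak{su}(r)&
\mathfrak{sp}(r)&\mathfrak{sp}(r)&\mathfrak{g}_2&\mathfrak{spin}(7)
\end{array}
\]
For $\fh=\mathfrak{so}(4)$ we take instead one of the two simple ideals. We extend
the scalar product bilinearly to complex vectors. Let $\cO\subset\fh'_\CC$ be the
adjoint orbit of a highest root vector. It is an irreducible variety which spans
$\fh'_\CC$.

We need the following known facts. The first is read off from the table. The second
is due to D.\,V.~Alekseevskii \cite{Ale}. For the third see A.\,S.~Galaev
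\cite[Table~1 and Theorem~1]{Gal}.

\begin{proposition}
\label{pro:known}
Let $\fh\neq\mathfrak{so}(4)$.
\begin{enumerate}
\item[(i)] For every unit vector $e$ we have $\fh'e=e^\perp$. No submodule of $\fh$
is isomorphic to $V$.
\item[(ii)] The algebraic curvature tensors with values in $\fh$ and with zero Ricci
tensor form an irreducible module $\cK$. Its complexification is the Cartan square
of $\fh'_\CC$, that is, the span of the tensors
$W_\theta(a,b)=\ip{\theta a}{b}\theta$ with $\theta\in\cO$.
\item[(iii)] The maps $W(a,\cdot)$, with $W\in\cK$ and $a\in V$, span an irreducible
submodule $\cC\subset\cE$.
\end{enumerate}
For $\fh=\mathfrak{so}(4)$ the module in (ii) is the sum of two irreducible modules,
one for each simple ideal. With $\cK$ the summand belonging to $\fh'$, the other
assertions remain true.
\end{proposition}

Averaging $R_p$ over $H$, we write $R_p=\bar R+W_p$ with $\bar R$ invariant and
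$W_p\in\cK$. The tensor $\bar R$ does not depend on $p$, because $\kappa$ is
constant and $\cK$ has no invariant vectors. Hence $\nabla W=\nabla R$, so that
$W\not\equiv0$ and $W$ satisfies the second Bianchi identity. For
$\mathfrak{so}(4)$ there are two such terms, with values in different ideals. Each
satisfies the Bianchi identity, and we choose $\fh'$ so that the corresponding term
$W$ is not zero.

Let $\theta\in\cO$. The vanishing of the Ricci tensor of $W_\theta$ means that
$\theta^2=0$. Let $\xi\in\fh'_\CC$ be a coroot of $\theta$. Then
\begin{equation}
\label{eq:coroot}
[\xi,\theta]=2\theta,\qquad \xi z=z\quad\text{for } z\in\theta V_\CC ,
\end{equation}
and the other eigenvalues of $\xi$ on $V_\CC$ are $0$ or $-1$. On $\fh_\CC$ the
largest eigenvalue is $2$, with eigenspace $\CC\theta$. So the eigenvectors of $\xi$
in $\cE_\CC$ with eigenvalue $3$ are exactly the maps
\begin{equation}
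\label{eq:alpha}
\alpha=\ip{z}{\cdot\,}\theta=W_\theta(a,\cdot),\qquad z=\theta a ,
\end{equation}
and they lie in $\cC_\CC$. It follows that $\cC$ occurs only once in $\cE$, and that
it is not isomorphic to $V$. Thus the orthogonal projection $\pi\colon\cE\to\cC$
satisfies
\begin{equation}
\label{eq:pi}
\pi R(a,\cdot)=W(a,\cdot).
\end{equation}

Fix a unit vector $e$. We note two consequences of \eqref{eq:alpha}. First, the
elements $\theta$ with $\theta e\neq0$ are dense in $\cO$, and therefore
\begin{equation}
\label{eq:span}
\{\alpha(e)\mid\alpha\in\cC_\CC\}=\fh'_\CC .
\end{equation}
Second, the vectors $z=\theta e$ span $e^\perp_\CC$, and for them the map
\eqref{eq:alpha} satisfies
\begin{equation}
\label{eq:special}
\alpha(e)=0,\qquad \alpha(y)e=\ip zy\,z .
\end{equation}

The next lemma is the main use of the Einstein condition.

\begin{lemma}
\label{lem:pot}
There is no tensor field $N$ with values in $\cC$ such that
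$\nabla_aN=W(a,\cdot)$.
\end{lemma}

\begin{proof}
For such $N$, the Ricci identity and the second Bianchi identity give
\[
[R(a,b),N(c)]-N\bigl(R(a,b)c\bigr)
=(\nabla_aW)(b,c)-(\nabla_bW)(a,c)=-(\nabla_cW)(a,b).
\]
Let $e_i$ be an orthonormal basis. Put $a=e_i$ and $b=e_j$, apply both sides to
$e_j$, multiply by $e_i$, and sum over $i,j$. The right-hand side gives zero, because
$W$ is trace-free. Each term of the commutator gives a multiple of $\tr N(c)=0$. By
the pair symmetry of $R$, what remains is
\[
0=\sum_{i,j,k}\ip{R(c,e_k)e_i}{e_j}\ip{N(e_k)e_i}{e_j}=\ip{R(c,\cdot)}{N}.
\]
We take the divergence of this one-form. The curvature of an Einstein metric is
divergence-free, so by \eqref{eq:pi}
\[
0=\sum_i\ip{R(e_i,\cdot)}{W(e_i,\cdot)}=\sum_i|W(e_i,\cdot)|^2 .
\]
This contradicts $W\not\equiv0$.
\end{proof}

\begin{lemma}
\label{lem:prim}
Let $\fh$ act on a manifold. Every closed equivariant one-form $\omega$ with values
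in $V$ or in $\cC$ is the differential of an equivariant function.
\end{lemma}

\begin{proof}
For $\eta\in\fh$ let $\eta^*$ be the corresponding vector field, with the sign chosen
so that $\mathcal{L}_{\eta^*}\omega=\eta\omega$. Cartan's formula gives
$\eta\omega=d(\omega(\eta^*))$. Let $\eta_i$ be a basis of $\fh$ which is orthonormal
for an invariant scalar product. The Casimir operator $\Omega=\sum\eta_i^2$ is
invertible on $V$ and on $\cC$. The required function is
$\Omega^{-1}\sum\eta_i\,\omega(\eta_i^*)$.
\end{proof}

On $P\times\cE$ we consider the vector fields $\widehat X_a=X_a+R_p(a,\cdot)$, where
the second term is a translation along $\cE$.

\begin{proposition}
\label{pro:gen}
Every constant vector field $\alpha\in\cC$ on $P\times\cE$ is locally a combination of
iterated brackets of the $\widehat X_a$, with coefficients depending smoothly on $p$.
\end{proposition}

\begin{proof}
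The brackets have the form $X+\beta(p)$, with $X$ a vector field on $P$. Let
$\cD_p\subset T_pP\oplus\cE$ be their span. It projects onto $T_pP$. By Nagano's
theorem \cite{Nag}, the span of a Lie algebra of analytic vector fields is invariant
under their flows. The flows of the $\widehat X_a$ fix the vectors tangent to $\cE$,
and their compositions connect any two points of $P$. Hence $\cE'=\cD_p\cap\cE$ does
not depend on $p$, and $\cD$ has constant rank. The natural action of $H$ on
$P\times\cE$ permutes the $\widehat X_a$, so $\cE'$ is a submodule.

Suppose that $\cC\not\subset\cE'$. As $\cC$ is irreducible and occurs once in $\cE$,
we have $\pi\cE'=0$. Then the rule $\omega(X)=\pi\beta$, for $X+\beta\in\cD$, defines
an equivariant one-form on $P$ with values in $\cC$. It is closed, because $\cD$ is
involutive. By Lemma~\ref{lem:prim}, $\omega=dN$ for a tensor field $N$. By
\eqref{eq:pi}, $\nabla_aN=W(a,\cdot)$, which contradicts Lemma~\ref{lem:pot}.
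\end{proof}

\section{Variational equations}
\label{sec:var}

\begin{lemma}
\label{lem:trans}
For every $k\geq1$ and every unit vector $e$, the leading coefficients at $u_0=e$ of
the brackets of $k$ fields $\tau_\alpha$, $\alpha\in\cC$, span $e^\perp$.
Consequently, a function on $\cU$ annihilated by all these $\tau_\alpha$ depends only
on $u_0$.
\end{lemma}

\begin{proof}
We may allow complex $\alpha$. For $k=1$ the leading coefficients are $\alpha(e)e$,
and the claim follows from \eqref{eq:span}. Let $Z$ be a bracket of $k$ fields with
leading coefficient $c$, and take $\alpha$ as in \eqref{eq:special}. By
\eqref{eq:lead}, the leading coefficient of $[Z,\tau_\alpha]$ is $\ip zc\,z$. By
induction the vectors $c$ span $e^\perp_\CC$. So we obtain every $z=\theta e$, and
these vectors span $e^\perp_\CC$. The last assertion follows from \eqref{eq:expand} by
descending induction on $k$.
\end{proof}

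\begin{lemma}
\label{lem:poly}
If a local function $T$ satisfies $D_tT=\sum_iv_0^iT_i$ with $T_i\in\cA$, then
$T\in\cA$.
\end{lemma}

\begin{proof}
If $v_j$ were the highest of the variables $v_0,v_1,\dots$ on which $T$ depends, then
$D_tT$ would depend on $v_{j+1}$. So $T$ is independent of $v$. An open subset of the
sphere does not lie in an affine hyperplane. Hence $\partial_tT=0$ and $Y_{e_i}T=T_i$,
where $Y_a=X_a+Z_a$.

Let $\mathfrak{L}$ be the Lie algebra generated by the $Y_a$ and by multiplication by
smooth functions of $p$. Its elements preserve $\cA$, and so $YT\in\cA$ for every
$Y\in\mathfrak{L}$. If a bracket of the $\widehat X_a$ equals $X+\beta(p)$, then by
\eqref{eq:Z} the same bracket of the $Y_a$ equals $X+\tau_{\beta(p)}$ up to terms of
weight $\leq-2$. By Proposition~\ref{pro:gen}, for each $\alpha\in\cC$ the algebra
$\mathfrak{L}$ therefore contains a field
\[
\tau_\alpha+(\text{terms of weight}\leq-2)
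\]
with no component along $P$. By Lemma~\ref{lem:trans}, the brackets of $k$ such fields
have weight $\leq-k$, and the leading coefficients of their parts of weight $-k$ span
$u_0^\perp$. Using \eqref{eq:expand} and descending induction on $k$, we find that
$\partial_{k,y}T\in\cA$ for all $k\geq1$. Thus $T$ is polynomial.
\end{proof}

\begin{proposition}
\label{pro:limit}
Every symmetry $F$ is the sum of a function with components in $\cA$ and a function
independent of $u$. Let $w\geq0$ be the highest weight occurring in $F$, and let $F_w$
be the part of weight $w$. Then $\partial F_w$ depends only on $s$ and $u$. If
$w\geq1$, the same holds for $\Phi=F_w$, and
\begin{equation}
\label{eq:limit}
\tau_\alpha\partial\Phi=\alpha(\Phi)u_0\qquad\text{for all }\alpha\in\cC .
\end{equation}
\end{proposition}

\begin{proof}
Put $G=D_sF$. For $k\geq1$, equations \eqref{eq:sym}, \eqref{eq:D} and
\eqref{eq:shift} give
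\begin{align*}
D_t\,\partial_{k,y}G&=R(v_0,\partial_{k,y}F)u_0-[\partial_{k,y},Z_{v_0}]G,\\
\partial_{k-1,y}F&=\partial_{k,y}G-D_s\,\partial_{k,y}F .
\end{align*}
Assume that, for all $y$, we have $\partial_{j,y}G\in\cA$ for $j>k$ and
$\partial_{j,y}F\in\cA$ for $j\geq k$. This is true for large $k$. By
\eqref{eq:expand}, the bracket in the first line is a polynomial combination of the
fields $\partial_{j,y'}$ with $j>k$, and it is linear in $v_0$. So
Lemma~\ref{lem:poly} gives $\partial_{k,y}G\in\cA$, and then the second line gives
$\partial_{k-1,y}F\in\cA$. By induction, all derivatives of $F$ with respect to $u$
belong to $\cA$. This proves the first assertion.

It follows that the parts $G_j$ of $G$ of weight $j\geq1$ belong to $\cA$, and that
the highest one is $G_{w+1}=\partial F_w$. The terms of weight $w+1$ in \eqref{eq:sym}
give $X_a\partial F_w=0$. So $\partial F_w$ does not depend on $p$. If $w\geq1$, then
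$X_aF_w=0$ as well, by the injectivity of $\partial$. In this case the terms of weight
$w$ in \eqref{eq:sym} give
\[
X_aG_w=E\bigl(R(a,\cdot)\bigr),\qquad\text{where}\quad
E(\beta)=\beta(\Phi)u_0-\tau_\beta\partial\Phi .
\]
The map $E$ is linear in $\beta\in\cE$ and does not depend on $p$. Fix $s$ and $u$.
Then the function $G_w(p)-E(\beta)$ on $P\times\cE$ is annihilated by all
$\widehat X_a$. By Proposition~\ref{pro:gen} it is annihilated by every
$\alpha\in\cC$. This means that $E(\alpha)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

To prove (d)$\Rightarrow$(a), we take a symmetry $F$ for a non-symmetric $M$ and show
that it has the form \eqref{eq:evident}. We distinguish two cases, according to the
value of $w$ in Proposition~\ref{pro:limit}.

\subsection{Case $w\geq1$}

For fixed $s$, the function $\Phi=F_w$ on $\cU$ is equivariant, since $F$ is
equivariant and $\Phi$ does not depend on $p$. The case is therefore excluded by the
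following lemma, which we prove in Appendix~\ref{app:main}.

\begin{lemma}
\label{lem:main}
An equivariant polynomial function $\Phi$ on $\cU$ which is homogeneous of weight
$w\geq1$ and satisfies \eqref{eq:limit} is zero.
\end{lemma}

\subsection{Case $w=0$}
\label{ss:zero}

Now $F$ does not involve $u_1,u_2,\dots$. By Proposition~\ref{pro:limit}, its
differential with respect to $u_0$ depends only on $s$ and $u_0$. This differential is
a closed equivariant one-form on a part of the sphere. By Lemma~\ref{lem:prim},
\[
F=\Phi(s,u_0)+\widetilde F ,
\]
where $\Phi$ is equivariant and $\widetilde F$ is independent of $u$. The terms of
\eqref{eq:sym} which contain $\widetilde F$ are affine in $u_0$. By equivariance and
the first Bianchi identity, the other terms are
\[
D_tD_s\Phi-R(v_0,\Phi)u_0=R(v_0,u_0)\Phi-R(v_0,\Phi)u_0=-R(u_0,\Phi)v_0 .
\]
Hence $\ip{R_p(a,b)u_0}{\Phi}$ is affine in $u_0$ for all $a$, $b$ and $p$. The
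operators $R_p(a,b)$ span $\fh$, so for fixed $s$
\[
\ip{\eta u_0}{\Phi}=\ell_0(\eta)+\ip{\ell_1(\eta)}{u_0},\qquad \eta\in\fh ,
\]
with equivariant linear maps $\ell_0\colon\fh\to\R$ and $\ell_1\colon\fh\to V$. By
Proposition~\ref{pro:known}(i) we have $\ell_1=0$, and $\ell_0$ vanishes on the simple
ideal $\fh'$. Thus $\Phi$ is orthogonal to $\fh'u_0=u_0^\perp$. By equivariance,
$\Phi=f_+(s)u_0$. Subtracting this symmetry, we make $F$ independent of $u$.

Equation \eqref{eq:var} is equivalent to $\nabla_s\nabla_tF=R(u,F)v$. So we can repeat
the whole argument with $s$ and $t$ interchanged. After subtracting $f_-(t)v$, we are
left with a vector field $K$ on $M$ which depends on the parameters $s$ and $t$.
Equation \eqref{eq:var} becomes
\[
\partial_s\partial_tK+\nabla_v\partial_sK+\nabla_u\partial_tK+\nabla^2_{v,u}K=R(v,K)u .
\]
The terms have different degrees in $u$ and $v$, and can be separated. Hence
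$\partial_sK$ and $\partial_tK$ are parallel, and they vanish by irreducibility. The
remaining equation $\nabla^2_{v,u}K=R(v,K)u$ says that $K$ is an affine vector field.
Then $\mathcal{L}_Kg$ is parallel, so it equals $cg$. This proves
(d)$\Rightarrow$(a).

\subsection{The remaining implications}

Let $M$ be locally symmetric. Pull back the Maurer--Cartan form of its isometry group
by a local section, and write it as $\omega+\vartheta$ according to the Cartan
decomposition. Then $L^\pm=\ad(\omega+\lambda^{\mp1}\vartheta)$ is the well-known Lax
pair of \cite{EF1}. The matrices $\ad\vartheta(a)$ are diagonalizable, and
$\tr(\ad\vartheta(a))^2$ is a non-zero multiple of $|a|^2$. So (a)$\Rightarrow$(b).

The implication (c)$\Rightarrow$(d) is clear. The following lemma, proved in
Appendix~\ref{app:lax}, closes the cycle and completes the proof of
Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:lax}
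Condition (b) implies condition (c).
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:prod}]
Fix the $M'$-component $\psi$ of the solution, and the positive functions
$a(s)=|u|^2$ and $b(t)=|v|^2$. If the Virasoro constraints are imposed, then $a$ and
$b$ are determined by $\psi$. A reparametrization of $s$ and $t$ preserves
\eqref{eq:wm} and \eqref{eq:var}, and makes $a=b=1$. The $M$-component of our symmetry
then becomes a symmetry on the level \eqref{eq:level}. By Theorem~\ref{thm:main} it
equals $K+f_+(s)u+f_-(t)v$.

At each point $(s,t)$ this decomposition is unique. So $K$ and $f_\pm$ are smooth
functions of $s$, $t$ and a finite jet of $(\psi,a,b)$, where $K$ takes values in the
finite-dimensional space of infinitesimal homotheties. They satisfy $D_tf_+=D_sf_-=0$
and $D_sK=D_tK=0$. Looking at the highest derivatives in the last two equations, we see
that $K$ can depend only on $(s,t,\psi)$. The first derivatives of $\psi$ range over an
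open set, so $K$ is constant.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:main}}
\label{app:main}

Put $m=w+1$ and $\Psi=\partial\Phi$, so that
\begin{equation}
\label{eq:E}
\tau_\alpha\Psi=\alpha(\Phi)u_0 .
\end{equation}
This identity and its derivatives are linear in $\alpha$ and polynomial in
$u_1,u_2,\dots$. Hence they remain valid for complex values of these variables. The
function $\ip\Psi{u_0}$ has positive weight and is annihilated by all $\tau_\alpha$.
By Lemma~\ref{lem:trans} it vanishes.

Suppose that $\Phi\neq0$. Then $\Psi\neq0$. Let $k\geq1$ be the largest index such that
$\partial_{k,y}\Psi\neq0$ for some $y$. By \eqref{eq:shift} we have
$\partial_{k,y}\Phi=0$, and by \eqref{eq:expand} we have
$[\partial_{k,y},\tau_\alpha]\Psi=0$. Applying $\partial_{k,y}$ to \eqref{eq:E}, we get
$\tau_\alpha\partial_{k,y}\Psi=0$. By Lemma~\ref{lem:trans}, $\partial_{k,y}\Psi$ has
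weight zero, that is, $k=m$.

At $u_0=e$ we define endomorphisms $A$ and $B(u_1)$ of $e^\perp$ by
\[
Ay=\partial_{m,y}\Psi=\partial_{w,y}\Phi,\qquad B(u_1)y=\partial_{w,y}\Psi .
\]
Since $\Psi$ has weight $m$, the map $A$ depends only on $e$, and $B$ is linear in
$u_1\in e^\perp$. We have just shown that $A\neq0$ for some $e$. We shall prove that
$A=0$.

First we determine $A$ and $B$. Let $y\in e^\perp$. At $u_0=e$ the vector
$\partial_{w,y}u_{w+1}=-m\ip{u_1}ye$ is a multiple of $e$. So by \eqref{eq:lead} the
leading coefficient of $[\partial_{w,y},\tau_\alpha]$ is $\alpha(y)e+m\Pi_e\alpha(e)y$.
Applying $\partial_{w,y}$ to \eqref{eq:E}, we obtain
\begin{equation}
\label{eq:second}
B\bigl(\alpha(e)e\bigr)y+A\alpha(y)e+mA\Pi_e\alpha(e)y=\alpha(Ay)e .
\end{equation}
For $\alpha$ as in \eqref{eq:special} this reads $\ip zy\,Az=\ip z{Ay}\,z$. Hence every
non-zero $z=\theta e$ is an eigenvector of $A$. The variety $\cO$ is irreducible, so all
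these vectors lie in one eigenspace. They span $e^\perp_\CC$, and therefore
$A=\mu\operatorname{Id}$. By equivariance, $\mu$ does not depend on $e$. Now
\eqref{eq:second} and \eqref{eq:span} give
\begin{equation}
\label{eq:B}
B(\eta e)y=-m\mu\,\Pi_e\eta y,\qquad \eta\in\fh'_\CC .
\end{equation}
Moreover, $\partial_{w,y}\Phi=\mu\Pi_{u_0}y$ for all $u_0$. So at $u_0=e$ formula
\eqref{eq:shift} gives
\begin{equation}
\label{eq:third}
\partial_{w-1,y}\Phi=\partial_{w,y}\Psi-\partial\,\partial_{w,y}\Phi
=B(u_1)y+\mu\ip{u_1}ye .
\end{equation}

Next we choose a particular curve. Take $\theta\in\cO$ with $z=\theta e\neq0$, a coroot
$\xi$ of $\theta$, and put
\[
\alpha=\ip z{\cdot\,}\theta,\qquad u^*(\sigma)=\exp(\sigma\xi)\,e .
\]
From \eqref{eq:coroot} and $\ip ze=0$ we get
\[
\ip z{u^*(\sigma)}=0,\qquad \theta u^*(\sigma)=\exp(-\sigma)\,z .
\]
Thus the vector field $\tau_\alpha$ vanishes at $u^*$. By \eqref{eq:E} it follows that
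$\ip z\Phi=0$ at $u^*$, that is, $\alpha(\Phi)=0$.

Choose $y\in e^\perp_\CC$ with $\ip zy=1$. We apply $\partial_{w-1,y}$ to \eqref{eq:E}
and evaluate at $u^*$, where $u_1=\xi e$. As $\tau_\alpha$ vanishes there, the left-hand
side is the derivative of $\Psi$ along the tangent vector
\begin{align*}
\partial_{w-1,y}(\tau_\alpha u)
&=\Bigl(\int_0^\sigma\frac{\sigma^{w-1}}{(w-1)!}\ip z{\Pi_{u^*}y}\,d\sigma\Bigr)\theta u^*
=\frac{\sigma^w}{w!}\exp(-\sigma)\,z\\
&=\frac{\sigma^w}{w!}\,z-m\,\frac{\sigma^m}{m!}\,z+\cdots .
\end{align*}
By \eqref{eq:expand}, \eqref{eq:B} and $\xi z=z$, this derivative equals
\[
B(\xi e)z-mAz=-2m\mu\,z .
\]
As $\alpha(\Phi)=0$, the right-hand side is $\ip z{\partial_{w-1,y}\Phi}\,z$. By
\eqref{eq:third}, \eqref{eq:B} and the skew-symmetry of $\xi$, it equals
\[
\ip z{B(\xi e)y}\,z=-m\mu\ip z{\xi y}\,z=m\mu\,z .
\]
Hence $3m\mu=0$, and so $A=0$. This contradiction proves the lemma.

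\section{Proof of Lemma~\ref{lem:lax}}
\label{app:lax}

Suppose first that $H$ is not transitive on the unit sphere. Then there is an invariant
polynomial $q$ on $V$ which is not constant on the sphere. Put
$F=f\operatorname{grad}q(u_0)$ with $f=D_s^kq(u_0)$. Then $D_tF=0$, and so
$D_tD_sF=R(v_0,u_0)F$. Also $R(u_0,F)=0$, because $F$ is orthogonal to $\fh u_0$. By the
first Bianchi identity $F$ satisfies \eqref{eq:sym}. Its order is $k+1$, and $k$ is
arbitrary.

Now let $H$ be transitive. We use the formal diagonalization of V.\,G.~Drinfeld and
V.\,V.~Sokolov \cite{DS}, together with M.~Marvan's characteristic element of a
zero-curvature representation \cite{Mar}; see also \cite{Bal}. Put
$\cD_s=D_s+L^+(u)$ and $\cD_t=D_t+L^-(v)$.

The coefficient of $\lambda^{-1}$ in $[\cD_s,\cD_t]=0$ is
\[
(\nabla_v\Theta)(u)+[L^-_0(v),\Theta(u)]=0 .
\]
Hence the forms $\tr\Theta(a)^k$ are parallel, and by transitivity they are constant on
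unit vectors. Thus $\tr\Theta(a)^2=c|a|^2$ with $c\neq0$, and for $|u|=1$ the matrix
$\Theta(u)$ is conjugate to a fixed diagonal matrix $\Lambda$. Let
$\mathfrak{m}$ be the image of $\ad\Theta(u)$, on which this operator is invertible. For
$y\perp u$ the matrix $\Theta(y)$ is tangent to the conjugacy class, so it belongs to
$\mathfrak{m}$.

Choose locally a smooth matrix $Q_0(\phi,u)$ with $\Theta(u)=Q_0\Lambda Q_0^{-1}$.
Removing the terms in the image of $\ad\Lambda$ order by order, we find
$Q=Q_0+\lambda Q_1+\cdots$ such that $Q^{-1}\cD_sQ$ commutes with $\Lambda$. Here $Q_j$
depends only on $\phi$ and $u_0,\dots,u_j$. The part of $Q^{-1}\cD_tQ$ which lies in the
image of $\ad\Lambda$ commutes with $Q^{-1}\cD_sQ$. Its lowest coefficient in $\lambda$
must then commute with $\Lambda$, so this part is zero. Therefore
\[
\cR=Q\Lambda Q^{-1}=\Theta(u)+\lambda\cR_1+\lambda^2\cR_2+\cdots
\]
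commutes with both $\cD_s$ and $\cD_t$.

Define $F=\sum_{j\geq0}\lambda^{j-1}F_j$ by $\ip Fa=\tr\bigl(\cR\,(L^+-L^-)(a)\bigr)$.
For an arbitrary map $\phi$ we have
\[
[\cD_s,\cD_t]=(L^--L^+)(\nabla_tu),
\]
because the other terms depend only on $(\phi,u,v)$ and vanish on solutions. We vary this
identity at a solution, in the direction of a compactly supported field $\zeta$. Then we
multiply by $\cR$, take the trace and integrate. The left-hand side gives zero after
integration by parts, so
\[
\iint\ip{F}{\nabla_t\nabla_s\zeta-R(v,\zeta)u}\,ds\,dt=0 .
\]
Equation \eqref{eq:var} is self-adjoint. Hence the real and imaginary parts of every
$F_j$ are symmetries.

It remains to find their orders. Let $y\perp u_0$ be a unit vector, and let $j\geq1$. We
apply $\partial_{j,y}$ to the coefficient of $\lambda^{j-1}$ in $[\cD_s,\cR]=0$. By
\eqref{eq:shift} this gives
\[
[\Theta(u),\partial_{j,y}\cR_j]=-\partial_{j-1,y}\cR_{j-1}.
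\]
Also $\partial_{j,y}\cR_j=[(\partial_{j,y}Q_j)Q_0^{-1},\Theta(u)]$ belongs to
$\mathfrak{m}$, and $\partial_{0,y}\cR_0=\Theta(y)$. Consequently,
\[
\ip{\partial_{j,y}F_j}{y}=\tr\Bigl(\Theta(y)\bigl(-\ad\Theta(u)\bigr)^{-j}\Theta(y)\Bigr).
\]
By the Cayley--Hamilton theorem on $\mathfrak{m}$, the numbers on the right satisfy a
linear recurrence which can also be run backwards. For $j=0$ the right-hand side is
$c\neq0$. So infinitely many of these numbers are non-zero, and the orders of the $F_j$
are unbounded.

\end{document}
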